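\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\bv}{\bm v}
\newcommand{\bA}{\bm A}
\newcommand{\bB}{\bm B}
\newcommand{\bD}{\bm D}
\newcommand{\bI}{\bm I}
\newcommand{\bU}{\bm U}
\newcommand{\bV}{\bm V}
\newcommand{\bW}{\bm W}
\newcommand{\Tr}{\operatorname{\mathsf{Tr}}}
\newcommand{\tr}{\operatorname{\mathsf{tr}}}
\newcommand{\Ber}{\mathsf{Ber}}
\newcommand{\MANOVA}{\mathsf{MANOVA}}
\newcommand{\edge}{\mathsf{edge}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\Wg}{\mathsf{Wg}}

\title{MANOVA limit theorems from two-by-two matrices}
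\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We give a short proof of Kunisky's criterion (2023) for the empirical spectral distribution of $\bA\bB\bA$, where $\bA$ and $\bB$ are orthogonal projections, to converge in moments or in probability to Wachter's MANOVA law.
    The proof comes down to the trace and determinant of a $2 \times 2$ matrix and the Fourier series of the Poisson kernel, and uses neither free probability nor moment recursions.
    The same $2 \times 2$ calculation and Markov's inequality prove Kunisky's criterion for convergence of the largest eigenvalue.
    They do so for all values of the parameters, as he conjectured, and treat the smallest non-zero eigenvalue as well.
    We include proofs of both of his applications: the conjecture of Haikin, Zamir, and Gavish on random subsets of tight frames, and the limiting norm of a random submatrix of a Haar-distributed unitary matrix.
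\end{abstract}

\tableofcontents

\section{Introduction and main results}

For orthogonal projections $\bA, \bB \in \CC^{N \times N}$, the eigenvalues of $\bA\bB\bA$ record the angles between two subspaces.
When the subspaces are uniformly random, with dimensions about $\alpha N$ and $\beta N$, these eigenvalues follow the MANOVA law.
Kunisky~\cite{Kun23} showed that the same limit holds whenever the centered product $(\bA - \alpha\bI)(\bB - \beta\bI)$ has small traces of powers.
His arguments pass through free probability or through intricate recursions for moments.
Is there a direct way to read the spectrum of $\bA\bB\bA$ from the centered product?

We will see that the two spectra differ essentially by a change of variable, and will deduce the main theorems of~\cite{Kun23} from this.
Throughout, $\alpha, \beta \in (0, 1)$ are fixed, and
\begin{equation}
    c := \alpha(1 - \beta) + \beta(1 - \alpha), \qquad s := \sqrt{\alpha(1 - \alpha)\beta(1 - \beta)}, \qquad \bW := \frac{1}{s}(\bA - \alpha\bI)(\bB - \beta\bI).
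\end{equation}
Limits are taken as $N \to \infty$ along an arbitrary increasing sequence, and $\tr := \frac{1}{N}\Tr$.

\begin{definition}[MANOVA law \cite{Wac80}]
    Let $r_{\pm} := c \pm 2s$.
    The law $\MANOVA(\alpha, \beta)$ is the following measure on $[0, 1]$:
    \begin{equation}
        \mu := \frac{\sqrt{(r_+ - x)(x - r_-)}}{2\pi x(1 - x)}\One_{[r_-, r_+]}(x)\,dx + (1 - \min\{\alpha, \beta\})\,\delta_0 + \max\{\alpha + \beta - 1, 0\}\,\delta_1.
    \end{equation}
    The largest point of its support, denoted $\edge(\alpha, \beta)$, is $r_+$ when $\alpha + \beta \leq 1$ and is $1$ when $\alpha + \beta \geq 1$.
\end{definition}

\begin{definition}[Modes of convergence]
    Let $\mu_N := \frac{1}{N}\sum_{i = 1}^N \delta_{\lambda_i(\bA\bB\bA)}$ be the \emph{empirical spectral distribution (e.s.d.)} of $\bA\bB\bA$.
    It converges to $\mu$ \emph{in moments} if $\EE\int f\,d\mu_N \to \int f\,d\mu$ for all polynomials $f$, and \emph{in probability} if $\int f\,d\mu_N \to \int f\,d\mu$ in probability for all continuous $f$ on $[0, 1]$.
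\end{definition}

\subsection{Weak convergence of the spectrum}

The main theorem is the following.

\begin{theorem}
    \label{thm:main}
    Let $\bA, \bB \in \CC^{N \times N}$ be random orthogonal projections with any joint law.
    \begin{enumerate}
    \item[(a)] Suppose that $\EE\tr\bA \to \alpha$ and $\EE\tr\bB \to \beta$.
        The e.s.d.\ of $\bA\bB\bA$ converges in moments to $\MANOVA(\alpha, \beta)$ if and only if $\EE\tr\bW^k \to 0$ for each $k \geq 1$.
    \item[(b)] Suppose that $\tr\bA \to \alpha$ and $\tr\bB \to \beta$ in probability.
        The e.s.d.\ of $\bA\bB\bA$ converges in probability to $\MANOVA(\alpha, \beta)$ if and only if $\tr\bW^k \to 0$ in probability for each $k \geq 1$.
    \end{enumerate}
\end{theorem}
\noindent
Sufficiency in (a) is \cite[Theorem 1.5]{Kun23}.
Sufficiency in (b) gives \cite[Theorem 1.7]{Kun23}, where the same limits are assumed to hold in $L^2$.

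The idea of the proof is that two projections split into blocks of size at most two.
On a block of size two, $\bW$ has determinant $1$ and trace $(x - c)/s$, where $0$ and $x$ are the eigenvalues of $\bA\bB\bA$.
The trace of $\bW^k$ on that block is therefore the $k$th Chebyshev polynomial of the interval $[r_-, r_+]$, evaluated at $x$.
All that remains is to integrate these polynomials against $\mu$.

The first application concerns $\bB = \bV^*\bV$, where the columns of $\bV \in \CC^{M \times N}$ form a tight frame, normalized so that $\bV\bV^* = \bI$.
Such a $\bB$ is an orthogonal projection.

\begin{theorem}
    \label{thm:frames}
    Let $\bB \in \CC^{N \times N}$ be a random orthogonal projection.
    Suppose that there are deterministic $\beta_N \to \beta$ and a constant $C > 0$ such that, for every integer $k \geq 1$,
    \begin{equation}
        \label{eq:incoherence}
        \max_{i, j \in [N]} \EE\big|B_{ij} - \beta_N\One\{i = j\}\big|^k = O_k(N^{C - k/2}).
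    \end{equation}
    Let $\bA$ be independent of $\bB$ and diagonal, with i.i.d.\ $\Ber(\alpha)$ diagonal entries.
    Then $\mu_N$ converges in probability to $\MANOVA(\alpha, \beta)$.
\end{theorem}
\noindent
Taking $\beta_N = \beta$ gives \cite[Theorem 1.9]{Kun23}.
Taking $\beta_N = M/N$ covers every sequence of equiangular tight frames with $M/N \to \beta$, the setting of the conjecture of~\cite{HZG17}.
Indeed, for these $B_{ii} = M/N$ and the off-diagonal entries share one modulus, which is at most $(N - 1)^{-1/2}$ because $\sum_j |B_{ij}|^2 = B_{ii} \leq 1$.

\subsection{Convergence of extreme eigenvalues}

Write $\lambda_{\min}^+$ for the smallest non-zero eigenvalue of a positive semidefinite matrix, with $\lambda_{\min}^+(\bm 0) := 0$.
A single high power of $\bW$ controls both ends of the spectrum.

\begin{theorem}
    \label{thm:edge}
    Let $\bA, \bB \in \CC^{N \times N}$ be random orthogonal projections for which $\mu_N$ converges in probability to $\MANOVA(\alpha, \beta)$.
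    Suppose that, for some even integers $k = k(N) \gg \log N$,
    \begin{equation}
        \label{eq:edge-cond}
        \EE\Tr\bW^k \leq \exp(o(k)).
    \end{equation}
    Then $\lambda_{\max}(\bA\bB\bA) \to \edge(\alpha, \beta)$ and $\lambda_{\min}^+(\bA\bB\bA) \to r_-$ in probability.
\end{theorem}
\noindent
In \cite[Theorem 1.12]{Kun23}, the limit of $\lambda_{\max}$ is obtained when $\frac{1}{2} \in \{\alpha, \beta\}$ and $\max_{1 \leq a \leq k}|\EE\Tr\bW^a| \leq \exp(o(k))$.
That bound implies \eqref{eq:edge-cond} after rounding $k$ down to an even number.
So Theorem~\ref{thm:edge} contains that result, and also proves its conjectured extension to all $\alpha$ and $\beta$ \cite[Conjecture 1.13]{Kun23}.
The statement about $\lambda_{\min}^+$ is a criterion of the kind requested in the fifth open problem there.

As the second application, we verify \eqref{eq:edge-cond} for the unitarily invariant model.

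\begin{theorem}
    \label{thm:haar}
    Let $\bU, \bA, \bD \in \CC^{N \times N}$ be independent, with $\bU$ a Haar-distributed unitary and with $\bA$ and $\bD$ diagonal, having i.i.d.\ $\Ber(\alpha)$ and $\Ber(\beta)$ diagonal entries respectively.
    Put $\bB := \bU\bD\bU^*$.
    Then $\|\bA\bU\bD\|^2 = \lambda_{\max}(\bA\bB\bA) \to \edge(\alpha, \beta)$ and $\lambda_{\min}^+(\bA\bB\bA) \to r_-$ in probability.
\end{theorem}
\noindent
The first limit with $\beta = \frac{1}{2}$ is \cite[Theorem 1.14]{Kun23}.
Far finer results on this model come from the theory of Jacobi ensembles \cite{Col05,Joh08}; our contribution here is a short proof by moments.

\subsection{Related work}

\paragraph{Earlier proofs}
The criteria above are due to Kunisky~\cite{Kun23}, following results for particular frames such as \cite{Far11,MMP21}, and we know of no later simplification of his proofs.
He proves the criterion for convergence in moments in three ways.
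Two are brief, but they identify the limit by quoting the free multiplicative convolution of two Bernoulli laws \cite[Example 3.6.7]{VDN92}, which rests on Voiculescu's $S$-transform theorem.
The third avoids free probability but requires $\alpha \leq \min\{\beta, 1 - \beta\}$.
It uses a recursion obtained by inclusion-exclusion, a generating function in four variables, and the orthogonal polynomials of~\cite{DE15} (see \cite[Section 4 and Appendix B]{Kun23}).
His proof for the largest eigenvalue solves that recursion at $\beta = \frac{1}{2}$ by inverting Riordan arrays.
Lemmas~\ref{lem:blocks}--\ref{lem:integral} below replace all of these tools, and Theorem~\ref{thm:edge} needs only the first of the three lemmas.

In the applications we stay closer to~\cite{Kun23}.
The estimate in the proof of Theorem~\ref{thm:frames} is Kunisky's, included for completeness.
For Theorem~\ref{thm:haar} we start from his Weingarten expansion, but bound it by counting pairs of involutions instead of estimating sums of Stirling numbers.

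\paragraph{Two projections}
The block decomposition goes back to Jordan~\cite{Jor75}; see also Halmos~\cite{Hal69}.
Aubrun~\cite{Aub21} uses it to find the laws of polynomials in two free projections, taking the MANOVA formula as an input.
Demni, Hamdi, and Hmidi~\cite{DHH12} and Demni and Hamdi~\cite{DH22} expand the moments of $\bA\bB\bA$ in those of the unitary $(2\bA - \bI)(2\bB - \bI)$, which is an inverted form of Lemma~\ref{lem:trace} at $\alpha = \beta = \frac{1}{2}$.
For other parameters $\bW$ is not unitary.
What we use is that its $2 \times 2$ blocks still have determinant $1$.

\paragraph{Non-backtracking walks}
Suppose that $\bA$ and $\bB$ average a function on the edges of a biregular bipartite graph over edges sharing a left or a right endpoint, and that $1/\alpha$ and $1/\beta$ are the degrees.
Then $\bW$ is a multiple of the two-step non-backtracking matrix, and Lemma~\ref{lem:blocks} is a form of the Ihara--Bass formula \cite{Has89,Bas92}.
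Our strategy is modeled on its uses.
Sodin~\cite{Sod07} derives limit laws from non-backtracking walks and Chebyshev-type polynomials.
The use of even powers of a matrix whose non-real eigenvalues lie on a circle is familiar for regular graphs; see, e.g., Friedman and Puder~\cite{FP20}.

\subsection{Open problems}

We do not address the question, raised in \cite{Far11,MMP21,Kun23}, of the extreme eigenvalues of random subsets of Fourier or Paley frames.
By Theorem~\ref{thm:edge}, the one-sided bound \eqref{eq:edge-cond} would settle both ends of the spectrum for these models.

\subsection{Notation}

We write $[N] = \{1, \dots, N\}$, $\Ber(\alpha)$ for the law on $\{0, 1\}$ with mean $\alpha$, and $\|X\|_p = (\EE|X|^p)^{1/p}$.
Implicit constants may depend on $\alpha$ and $\beta$, and $k \gg \log N$ means $k/\log N \to \infty$.
For $\sigma$ in the symmetric group $S_k$, $\cyc(\sigma)$ is its set of cycles, $\fix(\sigma)$ its number of fixed points, and $|\sigma|$ the least number of transpositions with product $\sigma$.

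\subsection{Organization}

Section~\ref{sec:weak} proves Theorem~\ref{thm:main} and then applies it to frames.
Section~\ref{sec:edge} proves Theorem~\ref{thm:edge} and then applies it to the invariant model.
Only this last application relies on results from the literature.

\section{Weak convergence to MANOVA}
\label{sec:weak}

\subsection{Reduction to lines and planes}

Define
\begin{equation}
    J(z) := c + s(z + z^{-1}), \qquad z_{ab} := \frac{(a - \alpha)(b - \beta)}{s} \quad \text{for } a, b \in \{0, 1\}.
\end{equation}
Since $c = \alpha(1 - \beta) + \beta(1 - \alpha)$ and $1 - c = \alpha\beta + (1 - \alpha)(1 - \beta)$, we have
\begin{equation}
    \label{eq:corners}
    z_{01}z_{10} = z_{00}z_{11} = 1, \qquad J(z_{01}) = 0, \qquad J(z_{00}) = 1, \qquad J(\pm 1) = r_{\pm}.
\end{equation}

\begin{lemma}
    \label{lem:blocks}
    For any orthogonal projections $\bA$ and $\bB$, the space $\CC^N$ is an orthogonal sum of subspaces invariant under both, each of one of two kinds:
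    \begin{enumerate}
    \item a \emph{line}, on which $\bA = a$, $\bB = b$, and $\bW = z_{ab}$ for some $a, b \in \{0, 1\}$;
    \item a \emph{plane}, on which $\bA$ and $\bB$ have rank one, $\bW$ has eigenvalues $z$ and $z^{-1}$ for some $z \in \CC \setminus \{0\}$, and $\bA\bB\bA$ has eigenvalues $0$ and $J(z)$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    The orthogonal complement of a common invariant subspace is invariant, so by induction it is enough to find one line or plane.
    A common eigenvector spans a line, so suppose that there is none.
    Let $\bv$ be an eigenvector of $\bA + \bB$.
    Then $\mathsf{span}\{\bv, \bA\bv\} = \mathsf{span}\{\bv, \bB\bv\}$ is invariant under both projections.
    As it contains no common eigenvector, it has dimension two and neither projection is scalar on it, so both have rank one there.
    On this subspace $\bA\bB\bA$ has eigenvalues $0$ and $x := \Tr(\bA\bB)$, while
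    \[
        \det\bW = \frac{\alpha(1 - \alpha)\beta(1 - \beta)}{s^2} = 1, \qquad \Tr\bW = \frac{x - \alpha - \beta + 2\alpha\beta}{s} = \frac{x - c}{s}.
    \]
    Thus $\bW$ has eigenvalues $z$ and $z^{-1}$ with $J(z) = x$.
\end{proof}

\subsection{Chebyshev moments}

Let $P_0 = 2$, $P_1(x) = (x - c)/s$, and $P_{k + 1} = P_1P_k - P_{k - 1}$.
These rescaled Chebyshev polynomials satisfy $\deg P_k = k$ and $P_k(J(z)) = z^k + z^{-k}$.
In particular, by \eqref{eq:corners},
\begin{equation}
    \label{eq:P01}
    P_k(0) = z_{01}^k + z_{10}^k, \qquad P_k(1) = z_{00}^k + z_{11}^k.
\end{equation}
For $k \geq 1$, define a polynomial and an affine function by
\begin{equation}
    Q_k(x) := P_k(x) - P_k(0), \qquad \ell_k(a, b) := a z_{10}^k + b z_{01}^k + (1 - a - b)z_{00}^k.
\end{equation}
We integrate $Q_k$ first against the e.s.d.\ and then against the MANOVA law.

\begin{lemma}
    \label{lem:trace}
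    For all orthogonal projections $\bA, \bB$ and $k \geq 1$, $\int Q_k\,d\mu_N = \tr\bW^k - \ell_k(\tr\bA, \tr\bB)$.
\end{lemma}
\begin{proof}
    Since $\ell_k$ is affine, each side is the average of its values on the subspaces of Lemma~\ref{lem:blocks}, weighted by dimension.
    On a line with $ab = 0$, both sides vanish.
    On a line with $a = b = 1$, both equal $z_{11}^k + z_{00}^k - z_{01}^k - z_{10}^k$.
    On a plane, where $\tr\bA = \tr\bB = \frac{1}{2}$, both equal $\frac{1}{2}(z^k + z^{-k} - z_{01}^k - z_{10}^k)$.
\end{proof}

\begin{lemma}
    \label{lem:integral}
    For all $k \geq 1$, $\int Q_k\,d\mu = -\ell_k(\alpha, \beta)$.
\end{lemma}
\begin{proof}
    Both sides are symmetric in $\alpha$ and $\beta$, so assume $\alpha \leq \beta$.
    Comparing leading coefficients and values at $0$ and $1$ shows that
    \[
        (r_+ - x)(x - r_-) = x(1 - x) - (\beta - \alpha)^2(1 - x) - (1 - \alpha - \beta)^2x.
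    \]
    Substitute $x = J(e^{i\theta}) = c + 2s\cos\theta$ for $\theta \in (0, \pi)$.
    Then $P_k(x) = 2\cos k\theta$ and $|dx| = \sqrt{(r_+ - x)(x - r_-)}\,d\theta$, so the absolutely continuous part $\nu$ of $\mu$ becomes
    \[
        d\nu = \left(1 - \frac{(\beta - \alpha)^2}{c + 2s\cos\theta} - \frac{(1 - \alpha - \beta)^2}{1 - c - 2s\cos\theta}\right)\frac{d\theta}{2\pi}.
    \]
    Both fractions are multiples of the Poisson kernel $\frac{1 - t^2}{1 - 2t\cos\theta + t^2} = 1 + 2\sum_{m \geq 1}t^m\cos m\theta$, where $|t| < 1$.
    Namely, for $p > q > 0$ with $pq = s^2$, taking $t = \pm q/s$ gives
    \[
        \frac{1}{\pi}\int_0^{\pi}\frac{(p - q)^2\cos k\theta}{p + q \mp 2s\cos\theta}\,d\theta = (p - q)\left(\pm\frac{q}{s}\right)^k \qquad \text{for } k \geq 0,
    \]
    and this holds trivially when $p = q$.
    Using it with $\{p, q\} = \{\beta(1 - \alpha), \alpha(1 - \beta)\}$ and with $\{p, q\} = \{\alpha\beta, (1 - \alpha)(1 - \beta)\}$, we find
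    \[
        \int P_k\,d\nu = \One\{k = 0\} - (\beta - \alpha)z_{01}^k - |1 - \alpha - \beta|\min\{z_{00}, z_{11}\}^k.
    \]
    If $\alpha + \beta \leq 1$, the minimum is $z_{00}$ and there is no atom at $1$.
    Otherwise the minimum is $z_{11}$, and the atom at $1$ adds $(\alpha + \beta - 1)(z_{00}^k + z_{11}^k)$ by \eqref{eq:P01}.
    In both cases,
    \[
        \int_{(0, 1]}P_k\,d\mu = \One\{k = 0\} - (\beta - \alpha)z_{01}^k - (1 - \alpha - \beta)z_{00}^k.
    \]
    For $k = 0$ this says that $\mu((0, 1]) = \alpha$.
    For $k \geq 1$, since $Q_k(0) = 0$, we therefore obtain $\int Q_k\,d\mu$ by subtracting $\alpha P_k(0) = \alpha(z_{01}^k + z_{10}^k)$, and the result is $-\ell_k(\alpha, \beta)$.
\end{proof}

\subsection{Necessary and sufficient condition: Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Lemmas~\ref{lem:trace} and~\ref{lem:integral}, for each $k \geq 1$,
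    \begin{equation}
        \int Q_k\,d\mu_N - \int Q_k\,d\mu = \tr\bW^k - \big[\ell_k(\tr\bA, \tr\bB) - \ell_k(\alpha, \beta)\big].
    \end{equation}
    As $\ell_k$ is affine, the bracket has expectation tending to zero in (a), and tends to zero in probability in (b).
    The polynomials $1, Q_1, Q_2, \dots$ span all polynomials, which proves (a).
    Polynomials are uniformly dense in the continuous functions on $[0, 1]$, so (b) follows too.
\end{proof}

\subsection{Application to tight frames: Proof of Theorem~\ref{thm:frames}}

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
    We check the conditions of Theorem~\ref{thm:main}(b), following \cite[Section 3.2]{Kun23}.
    We have $\tr\bA \to \alpha$ in probability by the law of large numbers, and $\tr\bB \to \beta$ in probability by \eqref{eq:incoherence} with any $k > 2C$.
    Put $\widetilde{\bA} := \bA - \alpha\bI$ and $\widetilde{\bB} := \bB - \beta_N\bI$.
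    Since $\|s\bW\| \leq 1$ and $\|s\bW - \widetilde{\bA}\widetilde{\bB}\| \leq |\beta - \beta_N| \to 0$, it suffices to show for fixed $k$ that the real random variable $X := \Tr((\widetilde{\bA}\widetilde{\bB})^k)$ has $\EE X^2 = o(N^2)$.

    For an integer $t \geq C$, Jensen's inequality and \eqref{eq:incoherence} give, uniformly in $i$ and $j$,
    \[
        \EE|\widetilde{B}_{ij}|^{2k} \leq \big(\EE|\widetilde{B}_{ij}|^{2kt}\big)^{1/t} = O_k(N^{1 - k}).
    \]
    Expand $X^2$ as a sum over $(i_1, \dots, i_{2k}) \in [N]^{2k}$ of $\prod_m \widetilde{A}_{i_mi_m}$ times a product of $2k$ entries of $\widetilde{\bB}$.
    By independence, a term in which some index occurs exactly once has mean zero.
    The other terms have at most $k$ distinct indices, so there are $O_k(N^k)$ of them, and each has mean $O_k(N^{1 - k})$ by H\"older's inequality.
    Hence $\EE X^2 = O_k(N)$.
\end{proof}

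\section{Extreme eigenvalues}
\label{sec:edge}

\subsection{Sufficient condition: Proof of Theorem~\ref{thm:edge}}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
    By Lemma~\ref{lem:blocks}, every eigenvalue $z$ of $\bW$ has $z + z^{-1}$ real, so $z$ is real or $|z| = 1$.
    As $k$ is even, every term of $N + \Tr\bW^k = \sum_z (1 + \mathsf{Re}\,z^k)$ is non-negative, and an eigenvalue with $|z| > t > 1$ contributes at least $t^k$.
    For fixed $t > 1$, Markov's inequality and $N = \exp(o(k))$ then give
    \[
        \PP[\bW \text{ has an eigenvalue with } |z| > t] \leq t^{-k}(N + \EE\Tr\bW^k) \to 0.
    \]

    Outside this event, consider a non-zero eigenvalue $x$ of $\bA\bB\bA$.
    If $x$ comes from a plane, then $x = J(z)$ with $t^{-1} \leq |z| \leq t$, so $J(-t) \leq x \leq J(t)$.
    If $x$ comes from a line, then $x = 1$ and $z_{11} \leq t$.
    When $\alpha + \beta < 1$ we have $z_{11} > 1$, so this second case does not occur for $t$ close to $1$.
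    When $\alpha + \beta \geq 1$, it gives $x = \edge(\alpha, \beta)$.
    Since $J(\pm t) \to r_{\pm}$ as $t \downarrow 1$, for any $\epsilon > 0$ all non-zero eigenvalues lie in $[r_- - \epsilon, \edge(\alpha, \beta) + \epsilon]$ with probability tending to $1$.

    Conversely, $\mu$ gives positive mass to the open intervals $(r_-, r_- + \epsilon) \subset (0, \infty)$ and $(\edge(\alpha, \beta) - \epsilon, \infty)$.
    As $\mu_N \to \mu$ in probability, each contains an eigenvalue with probability tending to $1$.
\end{proof}

\subsection{Application to Haar unitaries: Proof of Theorem~\ref{thm:haar}}

We use two known results.
The first is the moment form of Hoeffding's inequality~\cite{Hoe63}: there is an absolute constant $K$ such that, for independent centered $X_m \in [-L, L]$, constants $u_m \in \CC$, and $p \geq 1$,
\begin{equation}
    \label{eq:hoeffding}
    \Big\|\sum_m u_mX_m\Big\|_p \leq KL\sqrt{p}\,\Big(\sum_m |u_m|^2\Big)^{1/2}.
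\end{equation}
The second is the Weingarten formula, with the same estimate as is used in~\cite{Kun23}.

\begin{theorem}[Corollary 2.4 of \cite{CS06}, Theorem 1.1 of \cite{CM17}]
    \label{thm:weingarten}
    Let $N^2 \geq 12k^{7/2}$ and let $\bU$ be a Haar-distributed $N \times N$ unitary matrix.
    There is a function $\Wg$ on $S_k$ with $|\Wg(\pi)| \leq 2N^{-k}(4/N)^{|\pi|}$ such that, for all $i, j, i', j' : [k] \to [N]$,
    \[
        \EE\prod_{m = 1}^k U_{i_mj_m}\overline{U_{i'_mj'_m}} = \sum_{\pi, \tau \in S_k}\One\{i = i' \circ \pi\}\,\One\{j = j' \circ \tau\}\,\Wg(\pi\tau^{-1}).
    \]
\end{theorem}

Recall also that $|\sigma^{-1}\tau|$ is a metric on $S_k$, invariant under inversion and under multiplication on either side.
A ball of radius $n$ has at most $k^{2n}$ elements, and a step of length one changes the number of cycles by one.

\begin{lemma}
    \label{lem:haar}
    In the setting of Theorem~\ref{thm:haar}, let $k := 2\lceil\log^2 N\rceil$.
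    Then $|\EE\Tr\bW^k| \leq 16k^5$ for all sufficiently large $N$.
\end{lemma}
\begin{proof}
    Write $\bW = \widehat{\bA}\bU\widehat{\bD}\bU^*$, with $\widehat{\bA} := (\bA - \alpha\bI)/\sqrt{\alpha(1 - \alpha)}$ and $\widehat{\bD} := (\bD - \beta\bI)/\sqrt{\beta(1 - \beta)}$.
    Let $\gamma$ be the cycle $(1\,2\,\cdots\,k)$.
    Expand the trace, apply Theorem~\ref{thm:weingarten} with $i' = i \circ \gamma$ and $j' = j$, and set $\sigma := \gamma\pi$.
    The indicators require $i$ and $j$ to be constant on the cycles of $\sigma$ and $\tau$ respectively, so
    \begin{equation}
        \label{eq:expansion}
        \EE\Tr\bW^k = \sum_{\sigma, \tau \in S_k}\Wg(\gamma^{-1}\sigma\tau^{-1})f(\sigma)g(\tau), \qquad f(\sigma) := \EE\prod_{C \in \cyc(\sigma)}\Tr\widehat{\bA}^{|C|},
    \end{equation}
    where $g$ is defined like $f$ with $\widehat{\bD}$ in place of $\widehat{\bA}$.

    We first bound a single term.
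    The diagonal entries of $\widehat{\bA}$ have mean $0$, variance $1$, and modulus at most a constant $L$.
    For large $N$, \eqref{eq:hoeffding} and the trivial bound $|\Tr\widehat{\bA}^m| \leq NL^m$ give
    \[
        \|\Tr\widehat{\bA}\|_k \leq k\sqrt{N}, \qquad \|\Tr\widehat{\bA}^2\|_k \leq \Big(1 + \frac{1}{k}\Big)N, \qquad \|\Tr\widehat{\bA}^m\|_k \leq k^{m - 2}N \quad \text{for } m \geq 3.
    \]
    Let $e(\sigma) := \sum_{C \in \cyc(\sigma)}\max\{|C| - 2, 0\}$.
    As $\sigma$ has at most $k$ cycles, H\"older's inequality yields $|f(\sigma)| \leq 2N^{k/2}k^{\fix(\sigma)}(k/\sqrt{N})^{e(\sigma)}$, and likewise for $g$.
    So the $(\sigma, \tau)$ term of \eqref{eq:expansion} has modulus at most
    \begin{equation}
        \label{eq:term}
        8\,k^{\fix(\sigma) + \fix(\tau)}\big(k/\sqrt{N}\big)^n, \qquad \text{where } n := e(\sigma) + e(\tau) + |\gamma^{-1}\sigma\tau^{-1}|.
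    \end{equation}

    We next count the pairs with a given $n$.
    A cycle of length $m \geq 3$ is turned into a $2$-cycle and $m - 2$ fixed points by $m - 2$ transpositions.
    So there are $\sigma_0$ and $\tau_0$ with $\sigma_0^2 = \tau_0^2 = \mathsf{id}$, within distance $e(\sigma)$ of $\sigma$ and $e(\tau)$ of $\tau$, with $\fix(\sigma_0) \geq \fix(\sigma)$ and $\fix(\tau_0) \geq \fix(\tau)$.
    The product $\rho := \sigma_0\tau_0$ is within distance $n$ of $\gamma$, and hence has at most $n + 1$ cycles.
    Moreover,
    \[
        \sigma_0(\rho^m(y)) = \rho^{-m}(\sigma_0(y)) \qquad \text{for all } y \in [k] \text{ and all integers } m,
    \]
    and the same holds for $\tau_0$.
    This has two consequences.
    First, if $\sigma_0$ fixes $y$, then it fixes $\rho^m(y)$ only when $\rho^{2m}(y) = y$.
    So $\sigma_0$, and likewise $\tau_0$, fixes at most two points in each cycle of $\rho$, whence $\fix(\sigma) + \fix(\tau) \leq 4(n + 1)$.
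    Second, given $\rho$, the values of $\sigma_0$ at one point of each cycle of $\rho$ determine $\sigma_0$, and with it $\tau_0 = \sigma_0\rho$.
    There are thus at most $k^{2n}$ choices of $\rho$, then $k^{n + 1}$ choices of $(\sigma_0, \tau_0)$, and then $k^{4n}$ choices of $(\sigma, \tau)$.
    Combining this with \eqref{eq:term}, for large $N$,
    \[
        |\EE\Tr\bW^k| \leq \sum_{n \geq 0}k^{7n + 1} \cdot 8k^{4n + 4}\Big(\frac{k}{\sqrt{N}}\Big)^n = 8k^5\sum_{n \geq 0}\Big(\frac{k^{12}}{\sqrt{N}}\Big)^n \leq 16k^5. \qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:haar}]
    We have $B_{ij} - \beta\One\{i = j\} = \sum_m U_{im}\overline{U_{jm}}(D_{mm} - \beta)$, and $\sum_m |U_{im}U_{jm}|^2 \leq \max_m |U_{im}|^2$.
    Applying \eqref{eq:hoeffding} conditionally on $\bU$, for each integer $p \geq 1$,
    \[
        \EE\big|B_{ij} - \beta\One\{i = j\}\big|^p \leq (K\sqrt{p})^p\,N\,\EE|U_{11}|^p = O_p(N^{1 - p/2}),
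    \]
    since $\EE|U_{11}|^{2p} = O_p(N^{-p})$ by Theorem~\ref{thm:weingarten}.
    Thus $\mu_N \to \mu$ in probability by Theorem~\ref{thm:frames}.
    Lemma~\ref{lem:haar} supplies \eqref{eq:edge-cond}, and Theorem~\ref{thm:edge} gives both limits.
\end{proof}

\end{document}
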